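# HEAVY QUARK PHOTOPRODUCTION IN THE SEMIHARD APPROACH WITHOUT A MODEL OF THE GLUON DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy quark photoproduction is studied in the semihard ($k_\perp$ factorization) approach for an arbitrary gluon distribution, at leading order in the photon wave function and to all orders in rescattering. The total cross section and the $p_\perp$ and rapidity distributions of beauty are expressed exactly through the charm spectrum. Model independent bounds on saturation effects follow. The dipole cross section is shown to equal a charm cross section with a bounded weight, so that its error is linear in the error of the data. The inclusive electroproduction cross section for a quark of any mass also determines the dipole cross section uniquely, but with at best logarithmic stability.

## 1. Introduction

Photoproduction of charm and beauty is one of the most direct probes of gluons at small $x$. After the HERA measurements it is again under experimental study, now in ultraperipheral collisions at the LHC [1]. The charm mass is close to the expected saturation scale, so the comparison of charm with beauty is of particular interest.

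At high energy these processes are described by the semihard approach [2], or $k_\perp$ factorization [3], and by its coordinate space form, the dipole picture [4]. The spectrum of a single quark stays linear in the unintegrated gluon distribution when all rescatterings in the target are summed [5].

Saleev and Zotov [6] calculated total cross sections and $p_\perp$ and rapidity distributions in this approach, using two parametrizations of the gluon distribution. They found saturation effects for charm and none for beauty. Present calculations of the spectra use solutions of evolution equations [7,8] or collinear distributions [9]. Total cross sections with massive quarks are known and fitted at next-to-leading order [10]. All of these predictions depend on a parametrized gluon input.

Less is known without such an input. Ewerz, von Manteuffel and Nachtmann derived inequalities for ratios of structure functions [11]. The dipole cross section has been reconstructed numerically, by regularized inversion of simulated inclusive data [12] and with neural networks [13]. Ref. [12] leaves open whether the problem is well posed. The closest rigorous result is due to Hänninen, Ilmavirta and Kykkänen [14]. They prove uniqueness for massless quarks and compactly supported amplitudes, after replacing the photon wave function by finitely many terms of its expansion at large dipole size. They note that their method does not reach the untruncated transform, and they leave the effect of noise open.

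In the present paper we remove the gluon parametrization from the predictions of Ref. [6] and obtain three results.

1. Beauty production is given by an exact integral of the charm spectrum.
2. The charm spectrum gives the dipole cross section by an explicit and stable formula.
3. The untruncated inclusive transform is injective for any quark mass, but its inverse is unstable.

Fourier inversion has been used before for the impact parameter profile [15], and Bessel weights for transverse momentum distributions [16]. The positivity in the first result rests on Kent's hitting time formula [17]. To our knowledge the three results themselves are new.

## 2. QCD Cross Section for Heavy Quark Production and Its Inversion

Let the quark have mass $M$, charge $e_Q$ and transverse momentum $\mathbf p$. Its fraction of the photon momentum is $z=\sqrt{(p^2+M^2)/s}\;e^{y^*}$, where $y^*$ is its rapidity. With $\mathbf k$ the transverse momentum of the gluon, put

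$$D=p^2+M^2,\quad D_k=(\mathbf p-\mathbf k)^2+M^2,\quad \zeta=z(1-z),\quad b=2\zeta,\quad a=1-b .$$

The photoproduction spectrum, Eqs. (5) and (12) of Ref. [6], is

$$\frac{d\sigma}{dz\,d^2p}=N_QW,\qquad N_Q=\frac{3\alpha e_Q^2}{4\pi^2},\qquad W=aA+bB, \tag{1}$$

$$A(p,M)=\int d^2k\,\frac{g(k)}{DD_k},\qquad B(p,M)=M^2\int d^2k\,\frac{g(k)}{k^2}\Big(\frac1D-\frac1{D_k}\Big)^2. \tag{2}$$

Here $g=(4\pi\alpha_s/3)\,\Phi(x,k^2)$, where $\Phi$ is the unintegrated gluon distribution. The function $g$ is the same for all flavours. The identity

$$\Big(\frac{\mathbf p}{D}-\frac{\mathbf p-\mathbf k}{D_k}\Big)^2+M^2\Big(\frac1D-\frac1{D_k}\Big)^2=\frac{k^2}{DD_k}$$

shows that (1) is also the formula with all rescatterings used in Refs. [7,8]. It shows as well that the kernel of $B$ does not exceed that of $A$. The dipole cross section is

$$\hat\sigma(r)=\int d^2k\,\frac{g(k)}{k^2}\,[1-J_0(kr)]. \tag{3}$$

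We call a real, rotationally symmetric $g$ admissible if

$$\int d^2k\,|g(k)|\,\frac{\ln(2+k^2/M^2)}{k^2+M^2}<\infty . \tag{4}$$

This says that the total cross section converges absolutely. No sign or smoothness is assumed.

The function $A$ is measurable. Since $W$ is linear in $\zeta$, it follows from any two values of $\zeta$, or from

$$A=\int_0^1dz\,(6-30\zeta)\,W. \tag{5}$$

All relations below connect cross sections at the same $x$. As in Ref. [7], $x$ is taken to be a function of the observed variables only. Ref. [6] uses instead $x_2=x(1-z+zD_k/D)$, with $x=D/(\zeta s)$. Suppose that $g(x',k)$ is continuous in $x'$ and is bounded for $x'\ge x/2$ by an admissible function. Dominated convergence then gives $W\to A$ as $z\to0$ at fixed $x$ and $p$. With the kinematics of Ref. [6], this limit replaces (5).

For a photon of virtuality $Q^2$, put $\varepsilon^2=M^2+\zeta Q^2$. The total cross sections are [4]

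$$\begin{aligned}\sigma_T&=2N_Q\int_0^1dz\int d^2r\,\hat\sigma(r)\,[a\varepsilon^2K_1^2(\varepsilon r)+M^2K_0^2(\varepsilon r)],\\ \sigma_L&=2N_Q\int_0^1dz\int d^2r\,\hat\sigma(r)\,4\zeta^2Q^2K_0^2(\varepsilon r).\end{aligned} \tag{6}$$

We introduce the function

$$U(p,m)=\int d^2k\,\frac{g(k)}{(\mathbf p-\mathbf k)^2+m^2}=(p^2+m^2)\,A(p,m). \tag{7}$$

With $\lambda=\tau(1-\tau)$, the standard Feynman parameter form of the integrals in (6) is

$$2\varepsilon^2\!\int d^2r\,\hat\sigma\,\{K_0^2,\;K_1^2\}=\pi\int_0^1\frac{d\tau}{\lambda}\,\{2\lambda,\;1-2\lambda\}\;U\big(0,\varepsilon/\sqrt\lambda\big). \tag{8}$$

Thus every total cross section is an integral of $U(0,m)$ over $m\ge2M$ with a nonnegative weight.

**Result 1 (beauty from charm).** *For admissible $g$ and $m>M>0$,*

$$U(p,m)=\int d^2p'\,P_{m,M}(|\mathbf p-\mathbf p'|)\,(p'^2+M^2)\,A(p',M), \tag{9}$$

$$P_{m,M}(p)=\frac1{2\pi}\int_0^\infty r\,dr\,J_0(pr)\,\frac{K_0(mr)}{K_0(Mr)}. \tag{10}$$

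*The kernel $P_{m,M}$ is positive and has unit integral. Put $u=p^2$ and $D=u+m^2$. The spectrum of the quark of mass $m$ at every rapidity is given by (1) with $A=U/D$ and*

$$B=\frac{m^2}{D^2}\Big[-\partial_u(DU)+2D(D-2m^2)S+4m^2\!\int_u^\infty\! S\,du'\Big],\qquad S=-\frac{\partial_uU+\partial_{m^2}U}{2D}. \tag{11}$$

*Proof.* Let a planar Brownian motion with generator $\nabla^2$ start at distance $m$ from the origin. Let $T$ be the first time at which its distance is $M$. By Ref. [17], $T$ is almost surely finite and

$$\mathbb E\,e^{-r^2T}=K_0(mr)/K_0(Mr).$$

This is the Fourier transform of the probability density $\mathbb E\,[e^{-p^2/4T}/(4\pi T)]$, which therefore equals (10).

The Fourier transform of $1/(p^2+M^2)$ is $2\pi K_0(Mr)$. Hence the convolution of $P_{m,M}$ with $1/(p^2+M^2)$ is $1/(p^2+m^2)$. A further convolution with $g$ gives (9). The integrals may be interchanged because of (4).

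To obtain (11), put $\kappa=k^2$ and $\Delta^2=(D-\kappa)^2+4m^2\kappa$. The angular averages of $1/D_k$ and $1/D_k^2$ are $1/\Delta$ and $(D+\kappa)/\Delta^3$. So $U$ has the kernel $1/\Delta$, and $D^2B/m^2$ has the kernel

$$\frac1\kappa\Big[1-\frac{2D}\Delta+\frac{D^2(D+\kappa)}{\Delta^3}\Big]. \tag{12}$$

We have $\partial_u\Delta^{-1}=-(D-\kappa)/\Delta^3$ and $\partial_{m^2}\Delta^{-1}=-(D+\kappa)/\Delta^3$, so $S$ has the kernel $\Delta^{-3}$. Also

$$4m^2\int_u^\infty\frac{du'}{\Delta^3}=\frac1\kappa\Big(1-\frac{D-\kappa}\Delta\Big).$$

The bracket in (11) therefore has the kernel

$$\frac1\kappa-\frac D{\kappa\Delta}+\frac{D(3D-\kappa-4m^2)}{\Delta^3}.$$

Subtracting this from (12) leaves $D[(D-\kappa)^2+4m^2\kappa-\Delta^2]/(\kappa\Delta^3)=0$. ∎

We now turn to the determination of $\hat\sigma$. Fix $r>0$ and $a\in[\tfrac12,1]$, with $b=1-a$. This covers the spectrum at any one $z$, the spectrum integrated over $z$ ($a=2/3$), and $A$ itself ($a=1$). Define

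$$H(t)=aK_0(Mt)+\tfrac12\,bMt\,K_1(Mt),$$

and let $y(t)$, for $0<t\le r$, solve the Volterra equation

$$y(t)=\ln\frac rt-bM^2\int_t^rt'dt'\,\frac{K_0(Mt')}{H(t')}\Big(\ln\frac{t'}t-1\Big)y(t'). \tag{13}$$

Neither function depends on the target.

**Result 2 (stable inversion).** *For admissible $g$ and $M>0$,*

$$\hat\sigma(r)=\int\frac{d^2p}{2\pi}\,w(p)\,W(p),\qquad w(p)=(p^2+M^2)\int_0^rt\,dt\,J_0(pt)\,\frac{y(t)}{H(t)}. \tag{14}$$

*The weight $w$ is bounded and tends to zero at large $p$. For $a=1$ it is*

$$w(p)=(p^2+M^2)\int_0^rt\,dt\,\frac{J_0(pt)\ln(r/t)}{K_0(Mt)}, \tag{15}$$

*and the differences between any two admissible distributions obey*

$$|\delta\hat\sigma(r)|\le\frac4{K_0(Mr)}\int\frac{d^2p}{2\pi}\,|\delta A(p,M)|. \tag{16}$$

*As $Mr\to\infty$, the number 4 in (16) cannot be replaced by one less than 1.*

*Proof.* Set $M=1$ and $f=y/H$. In (13) we have $bK_0/H\le b/a\le1$ and $|\ln(t'/t)-1|\le1+\ln(r/t)$. The iteration therefore converges, and

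$$|y(t)|\le e^{3r^2/4}\,[1+\ln(r/t)].$$

The solution is smooth on $(0,r]$, with $y(r)=0$ and $y'(r)=-1/r$. In particular $f$ is bounded.

First let $g$ be concentrated on one circle $|\mathbf k|=k$, with unit integral. Then $\hat\sigma(t)=[1-J_0(kt)]/k^2$ and $\nabla^2\hat\sigma=J_0(kt)$. We apply the Hankel transform $\int p\,dp\,J_0(pt)$ to $DW$, which is square integrable.

The transforms of $1/D$ and $1/D^2$ are $K_0$ and $\chi=tK_1/2$. They satisfy $(1-\nabla^2)\chi=K_0$ and $\chi'=-tK_0/2$. The function $DA$ is the angular average of $1/D_k$, so its transform is $K_0J_0(kt)=K_0\nabla^2\hat\sigma$. The function $DB$ is the average of $(1/D-2/D_k+D/D_k^2)/k^2$, so its transform is

$$\frac{K_0-2K_0J_0+(1-\nabla^2)(\chi J_0)}{k^2}=\chi\nabla^2\hat\sigma+K_0\,(\hat\sigma-t\hat\sigma').$$

Together these give a local differential equation,

$$\int_0^\infty p\,dp\,J_0(pt)\,DW=H\,\nabla^2\hat\sigma+bK_0\,(\hat\sigma-t\hat\sigma'). \tag{17}$$

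Integration of the radial Laplacian gives

$$\hat\sigma(t)=\int_0^tt'dt'\ln\frac t{t'}\,\nabla^2\hat\sigma,\qquad \hat\sigma-t\hat\sigma'=\int_0^tt'dt'\Big(\ln\frac t{t'}-1\Big)\nabla^2\hat\sigma .$$

Multiply (17) by $tf(t)$ and integrate over $(0,r)$. By Parseval's identity the left side becomes $\int p\,dp\,wW$. On the right side, interchange the integrals and use (13). The result is $\int_0^rt\,dt\,\ln(r/t)\nabla^2\hat\sigma=\hat\sigma(r)$. This proves (14) for one circle.

Next we bound $w$. Put $L=\ln(1/t)$ and write the integral in (13) as $\int_0^r-\int_0^t$. As $t\to0$,

$$y=C_1L+C_2+O(t^2L),\qquad H=aL+C_3+O(t^2L).$$

The first and second derivatives of the remainders are $O(tL)$ and $O(L)$. Hence

$$f=\frac{C_1}a+\frac{C_4}{aL+C_3}+O(t^2),\qquad tf'\to0,\qquad \nabla^2f=O(t^{-2}L^{-3}).$$

So $t\nabla^2f$ is integrable, and two integrations by parts give

$$w(p)=\int_0^rt\,dt\,J_0(pt)\,(1-\nabla^2)f-\frac{J_0(pr)}{H(r)}. \tag{18}$$

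This is bounded and tends to zero at large $p$. By (4) we may now integrate (14) over $k$ with any admissible $g$.

For $a=1$, put $h=1/K_0$ and $\phi=th'$. Then

$$t(1-\nabla^2)f=2h'-(\phi'-th)\ln\frac rt,\qquad \phi'-th=2th\Big(\frac{K_1^2}{K_0^2}-1\Big)>0 .$$

The term $2h'$ is positive and has integral $2h(r)$. The subtracted term is positive and has integral at most $\int_0^r\phi'\ln(r/t)\,dt=h(r)$. The last term of (18) is at most $h(r)$ in modulus. Thus $|w|\le4h(r)$, which gives (16).

Finally, suppose that (16) holds with a constant $C$ in place of $4/K_0$. The Hahn–Banach theorem gives a radial weight $w_1$ that satisfies (14) and has $|w_1|\le C$. The convolution of $(w-w_1)/D$ with $1/D$ then vanishes. Since $K_0$ has no zeros, $w_1=w$. Therefore

$$C\ge w(0)=\int_0^rt\,h(t)\ln(r/t)\,dt .$$

The asymptotic form $h\sim\sqrt{2t/\pi}\,e^t$ gives $w(0)/h(r)\to1$ as $r\to\infty$. ∎

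It remains to compare the spectrum with inclusive data. At fixed $x$ and electron–proton energy, the reduced cross section is proportional to $Q^2(\sigma_T+\vartheta\sigma_L)$, where

$$\vartheta=\frac{2v}{1+v^2},\qquad v=1-\frac{Q^2}{s_0},\qquad s_0=x\,s_{ep}.$$

**Result 3 (inclusive data).**

*(a) Let $M\ge0$. Let $\hat\sigma$ be any real measurable function with $\int_0^R|\hat\sigma|\,dr/r<\infty$ for all $R$ and $\hat\sigma=O(r)$ at infinity. Then $\sigma_T+\vartheta\sigma_L$ on any open interval of $Q^2>0$ determines $\hat\sigma$ almost everywhere.*

*(b) Fix $r>0$. There are nonnegative admissible distributions $g_0$ and $g_\nu$, $\nu>0$, with uniformly bounded dipole cross sections, such that for all quark masses and virtualities*

$$|\delta\sigma_{T,L}|\le2\sqrt2\,e^{-\pi\nu/2}\,\sigma_{T,L}[g_0], \tag{19}$$

*while $|\delta\hat\sigma(r)|\ge c\,\nu^{-3}$ for large $\nu$, with $c>0$.*

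*Proof of (a).* By linearity we may assume that the data vanish. Define

$$X(\varepsilon^2)=\int d^2r\,\hat\sigma\,\varepsilon^2[K_1^2(\varepsilon r)-K_0^2(\varepsilon r)],\qquad\text{so that}\qquad X'(\varepsilon^2)=-\int d^2r\,\hat\sigma K_0^2(\varepsilon r).$$

The function $X(\xi)$ is analytic off the negative axis. It is $O(1+|\xi|^{-1/2})$ in closed sectors that avoid this axis, and it tends to zero as $\xi\to+\infty$ by dominated convergence. Put $q=Q^2$, $\theta=q\,d/dq$ and

$$Y(q)=\int_0^1dz\,(1-2z)^2\,X(M^2+\zeta q).$$

Then $Y$ is analytic outside $(-\infty,-4M^2]$ and tends to zero as $q\to+\infty$.

We use $\partial_zX=(1-2z)qX'$ and $(1-2z)^2=1-4\zeta$. Integration by parts in $z$ gives

$$\int\zeta X\,dz=\tfrac12(\theta+1)Y,\qquad\int X\,dz=(2\theta+3)Y,$$

and, for $M>0$,

$$q\int(1-\zeta)X'dz=(3\theta+2)\int X\,dz-2X(M^2).$$

The $z$ integrands of $\sigma_T$ and $\sigma_L$ in (6) are $a(1-\theta)X-2M^2(1-\zeta)X'$ and $-4\zeta\,\theta X$. Hence

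$$\begin{aligned}\frac{\sigma_T}{2N_Q}&=(1-\theta)(\theta+2)Y-\frac{2M^2}q\big[(3\theta+2)(2\theta+3)Y-2X(M^2)\big],\\ \frac{\sigma_L}{2N_Q}&=-2\theta(\theta+1)Y.\end{aligned}$$

For $M=0$ the terms with $M^2$ are absent, and the two polynomials reproduce the known ratio of the massless impact factors [18]. The vanishing of the data now reads

$$c_2\,\theta^2Y+c_1\,\theta Y-c_0Y=\frac{4M^2X(M^2)}q, \tag{20}$$

$$c_2=1+2\vartheta+\frac{12M^2}q,\qquad c_1=c_2+\frac{14M^2}q,\qquad c_0=2-\frac{12M^2}q .$$

By analytic continuation, (20) holds throughout the cut plane. We shall use the following maximum principle. On a real interval where $c_2>0$ and $c_0>0$, a real solution of the homogeneous equation has no positive maximum and no negative minimum. If it tends to zero at both ends, it is zero.

For $M=0$, the coefficient $c_2$ vanishes at $q=(3+\sqrt3)s_0$ and is positive at larger $q$. By (20), $Y$ vanishes at that point. It also vanishes at infinity, so $Y\equiv0$.

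For $M>0$ we work on the negative axis, where $v>1$ and $0<\vartheta<1$. There $|q|\vartheta=2s_0v(v-1)/(1+v^2)$ increases with $|q|$. Hence $c_2$ has exactly one negative zero $q_*$. This zero is simple, $q_*<-4M^2$, and $c_2>0$ for $q<q_*$. All other negative $q$ are ordinary points of (20). So $Y$ continues analytically to $(q_*,0)$ and has smooth boundary values on both sides of $(-\infty,q_*)$.

Both ends of this cut are regular singular points.

- At $q_*$ the exponents are $0$ and $1-c_1/(\theta c_2)$. The second exceeds 1, because $c_1<0<\theta c_2$ there. By the Frobenius expansion, $Y$ has a finite limit at $q_*$, the same from every direction.
- At infinity the homogeneous solutions behave as $q$ and $q^{-2}$, and a particular solution is $O(1/q)$. The growing solution is absent, since $Y\to0$ on the positive axis. Thus $Y=O(1/q)$ uniformly for $|\arg q|\le\pi$.

Consequently $\operatorname{Im}Y(q+i0)$ solves the homogeneous equation on $(-\infty,q_*)$ and vanishes at both ends. By the maximum principle it is zero. Then $Y$ has no cut and its singularity at $q_*$ is removable. Liouville's theorem gives $Y\equiv0$.

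In both cases we obtain

$$\int_0^1X\,dz=2\int_0^{1/4}\frac{X(M^2+\zeta q)\,d\zeta}{\sqrt{1-4\zeta}}=0\qquad\text{for all }q>0 .$$

This is Abel's equation, so $X$ vanishes for $\xi>M^2$, and then everywhere by analyticity. Thus $\int r\hat\sigma K_0^2(\varepsilon r)\,dr=0$ for all $\varepsilon>0$. Now use

$$K_0^2(\varepsilon r)=2\int_0^\infty\!\!\int_0^\infty d\beta\,d\beta'\,e^{-2\varepsilon r\cosh\beta\cosh\beta'}.$$

It shows that the Laplace transform of $r\hat\sigma$ is annihilated by two applications of the Abel transform $F\mapsto\int_\varepsilon^\infty F(\varepsilon')\,d\varepsilon'/\sqrt{\varepsilon'^2-\varepsilon^2}$. The Laplace transform is continuous and $O(\varepsilon^{-2})$ at infinity. The Abel transform preserves this class and is injective on it. Hence $\hat\sigma=0$ almost everywhere.

*Proof of (b).* In units of any fixed momentum scale, take

$$g_0=\frac{\sigma_0}\pi\,\frac{k^2}{(1+k^2)^2},\qquad g_\nu=g_0\,[1+\cos(\nu\ln k^2+\varphi)].$$

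The first gives the saturating form $\hat\sigma=\sigma_0[1-rK_1(r)]$. All the dipole cross sections lie between $0$ and $4\sigma_0$. We have

$$\delta U(0,m)=\sigma_0\operatorname{Re}\,e^{i\varphi}\!\int_0^\infty\frac{\kappa^{1+i\nu}\,d\kappa}{(1+\kappa)^2(\kappa+m^2)} .$$

Rotate the contour to the positive imaginary axis. There $|\kappa^{i\nu}|=e^{-\pi\nu/2}$, and each of the three factors in the denominator loses at most a factor $\sqrt2$ in modulus. Therefore $|\delta U(0,m)|$ is at most $2\sqrt2\,e^{-\pi\nu/2}$ times the value of $U(0,m)$ for $g_0$. Eq. (8) then gives (19).

On the other hand, $\delta\hat\sigma(r)=\sigma_0\operatorname{Re}(e^{i\varphi}I)$. Mellin transformation gives

$$I=\int_0^\infty d\kappa\,\kappa^{i\nu}\,\frac{1-J_0(r\sqrt\kappa)}{(1+\kappa)^2}=-\int_{\operatorname{Re}\gamma=-1/2}\frac{d\gamma}{2\pi i}\Big(\frac4{r^2}\Big)^{\gamma}\frac{\Gamma(\gamma)}{\Gamma(1-\gamma)}\,\frac{\pi(\gamma-i\nu)}{\sin\pi(\gamma-i\nu)} .$$

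Move the contour to $\operatorname{Re}\gamma=-3/2$. The pole at $\gamma=-1+i\nu$ contributes a term of modulus $r^2/[4\nu(1+\nu^2)]$. The pole at $\gamma=-1$ contributes $O(\nu e^{-\pi\nu})$.

On the new contour the ratio of gamma functions is $O((1+|\operatorname{Im}\gamma|)^{-4})$, and the last factor decays exponentially in $|\operatorname{Im}\gamma-\nu|$. The remaining integral is therefore $O(\nu^{-4})$. Choosing $\varphi=-\arg I$ gives

$$\delta\hat\sigma(r)=\frac{\sigma_0r^2}{4\nu^3}+O(\nu^{-4}).\qquad ∎$$

## 3. Discussion of the Results

We begin with the total cross section. Eqs. (6), (8) and (9) give, for beauty photoproduction,

$$\sigma_{b\bar b}=\frac{\alpha e_b^2}{2\pi}\int_0^1d\tau\Big(1+\frac1\lambda\Big)\int d^2p\;P_{m_b/\sqrt\lambda,\;m_c}(p)\,(p^2+m_c^2)\,A(p,m_c). \tag{21}$$

The prediction of Ref. [6] needs the normalization, the shape and the saturation scale of $\Phi$. Eq. (21) needs only the charm spectrum and the two masses. Its weight is positive, so a relative error of at most $\delta$ in $A(p,m_c)$ gives a relative error of at most $\delta$ in $\sigma_{b\bar b}$. The same holds for $A(p,m_b)$ and for the charm and beauty structure functions at every $Q^2$.

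Positivity also bounds the saturation effects. Take two gluon distributions, let $R(p,m)=A_1(p,m)/A_2(p,m)$, and suppose that $A_2(p,m_c)>0$. By (9) and (21), the corresponding beauty ratios are averages of $R(p',m_c)$ with positive weights. Thus

$$\inf_{p'}R(p',m_c)\;\le\;R(p,m_b),\;\;\frac{\sigma_{b\bar b,1}}{\sigma_{b\bar b,2}}\;\le\;\sup_{p'}R(p',m_c). \tag{22}$$

The two distributions may be one with and one without saturation. They may also describe a nucleus and a proton, or one target at two values of $x$. In each case neither beauty ratio can leave the range spanned by the charm ratio. More generally, the range of $R(\cdot,m)$ can only shrink as $m$ grows. The weaker effect for beauty, seen in Ref. [6] for particular parametrizations, holds in this form for every gluon distribution.

The $p_\perp$ distribution of charm gives the dipole cross section directly through (14), with no fit or regularization. Omitting events above some $p_{\max}$ changes the result by at most $\sup_{p>p_{\max}}|w|$ times the omitted part of $\int d^2p\,|W|/2\pi$. For $m_c=1.5$ GeV the constant $4/K_0$ in (16) is about 9.5, 35 and 115 at $r=0.13$, $0.26$ and $0.39$ fm. By Result 2, no other way of processing $A$ avoids this exponential growth in the worst case.

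The spectrum at one value of $z$ already fixes $\hat\sigma$, and hence the spectrum at all other values. At fixed $x$ the rapidity dependence is therefore a test of the factorization formula (1) itself.

For $M=0$, Result 3(a) proves injectivity of the full transform defined in Eq. (2) of Ref. [14], without truncation or compact support. For $M>0$ it applies to the charm or the beauty reduced cross section.

Result 3(b) shows the limit of such data. Total cross sections known to relative accuracy $\delta$, even at all masses and virtualities, can leave an error of order $\ln^{-3}(1/\delta)$ in $\hat\sigma(r)$. Requiring a positive gluon distribution does not remove this error. The charm spectrum known to the same accuracy leaves an error of order $\delta$.

The origin of this difference can be seen from (7). The function $U$ obeys the four-dimensional Laplace equation

$$\big(\nabla_p^2+\partial_m^2+m^{-1}\partial_m\big)\,U=0 .$$

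The charm spectrum gives $U$ on the whole boundary $m=m_c$, and (9) is the Poisson formula. Total cross sections sample $U$ only at $p=0$.

The results have the following limits. They are exact for the leading order formulas (1) and (6), whatever equation governs the $x$ dependence of $g$. They do not include the $O(\alpha_s)$ corrections to the photon wave function [10] or resolved photons. They refer to quarks, so fragmentation must first be unfolded from meson data. Keeping $x$ fixed generally requires a range of photon energies. Result 3(a) is proved for one quark mass and does not cover a sum over flavours of unequal mass. No comparison with data is made here.

## 4. Conclusions

In the semihard approach, the charm photoproduction spectrum fixes the total cross section and the $p_\perp$ and rapidity distributions of beauty, for any gluon distribution. It also bounds the saturation effects for beauty through (22). The same spectrum gives the dipole cross section as a cross section with a bounded weight, with an error linear in that of the data. The inclusive cross section for a quark of any mass determines the dipole cross section uniquely, but at best with logarithmic stability.
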